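# THE SIGNATURE IS NOT AN INVARIANT OF CONWAY TYPE

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

In this paper we show that no invariant of Conway type determines the signature of an oriented link.

A *Conway triple* $(L_+,L_-,L_0)$ consists of three oriented links with diagrams that agree outside a disc. Inside the disc they have a positive crossing, a negative crossing and the oriented smoothing. An invariant $w$, with values in an arbitrary set, is *of Conway type* if $w(L_0)$ together with either of $w(L_+)$, $w(L_-)$ determines the other. The HOMFLYPT polynomial is an example, and so are all the invariants which Przytycki and Traczyk [P-T-1] obtain from Conway algebras and quasi-algebras. The strongest invariant of this kind is the class of a link under the following relation, due to Conway [C].

**Definition 1.1.** *Conway equivalence* (or skein equivalence) is the smallest equivalence relation $\sim$ on isotopy classes of oriented links such that, for any two Conway triples with $L_0\sim L_0'$,
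$$L_+\sim L_+'\iff L_-\sim L_-'.$$

Put $\Lambda=\mathbb Z[t^{\pm1}]$ and $r=(1-t)(1-t^{-1})$. If $V$ is a Seifert matrix of a connected Seifert surface of $L$, we write
$$H_L=(1-t)V+(1-t^{-1})V^T,\qquad \Delta_L=\det(t^{-1/2}V^T-t^{1/2}V).\tag{1.2}$$
Thus $\Delta_L$ is the Alexander polynomial in Conway's normalization. Throughout, $\omega\ne1$ is a complex number of modulus one. The Tristram–Levine signature $\sigma_\omega(L)$ is the signature of $H_L$ at $t=\omega$, and $\sigma=\sigma_{-1}$ is the classical signature.

Conway equivalent links with nonzero determinant are known to have the same signature (see [P]). Mutation and its generalization by rotors preserve the signature whatever the determinant [D-I-P-Y]. Przytycki and Traczyk asked in 1985 whether Conway equivalent links always have the same signature [P-T-1, Problem 4.5]. Our main theorem answers this.

**Theorem 1.3.** *There are Conway equivalent links of two components, with nonzero Alexander polynomial, whose signatures are $0$ and $2$.*

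The proof occupies §2. Two components is the least possible number, since a knot has odd determinant. In §3 we treat the whole signature function.

**Theorem 1.4.**

(a) *Let $L\sim L'$ and $\Delta_L\neq0$. Then $H_L$ and $H_{L'}$ have the same class in the Witt group of hermitian forms over $\mathbb Q(t)$, and $\sigma_\omega(L)=\sigma_\omega(L')$ whenever $\Delta_L(\omega)\ne0$. In particular, Conway equivalent knots are algebraically concordant.*

(b) *There are Conway equivalent links $L,L'$ of four components such that*
$$\sigma_\omega(L)=1,\qquad \sigma_\omega(L')=-1$$
*for every $\omega$ with $|1-\omega|^2\neq 1/3$.*

Part (a) is a short extension of known facts (see Remark 4.2). Theorems 1.3 and 1.4(b) show that neither of its nonvanishing hypotheses can be dropped.

**Corollary 1.5.** *For every $n$ there is a Conway equivalence class containing links of signatures $0,2,\dots,2n$.*

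Indeed, take split unions of $n$ links, each of which is one of the two links of Theorem 1.3, and apply Lemma 2.2 below.

Let us describe the idea of the proof. Attach two bands to a link $Y$, and give them $x$ and $y$ full twists. If the two bands, attached one at a time, produce Conway equivalent links, then interchanging $x$ and $y$ does not change the Conway class. The signature, on the other hand, weighs the twists of a band by the square of its homological divisibility. We construct two bands on a trivial link which give equivalent links but have different divisibilities. We then move them so that their homology classes become proportional. The signature then depends on the sign of $c+x+157^2y$ for a constant $c$, and this is not symmetric in $x$ and $y$.

## 2. Proof of the Main Theorem

**Exchanging Tangles**

A *hole* in an oriented diagram is an empty disc at which four strands end. The link enters the disc at NW and SE, and leaves it at NE and SW. We fill holes with the following tangles:

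- $[n]$ consists of two horizontal arcs with $n$ full twists, $n\in\mathbb Z$;
- $[\infty]$ consists of two vertical arcs without crossings;
- the clasps $C$ and $\bar C$ consist of two vertical arcs with one full twist, of either handedness.

The tangle $XY$ is $X$ followed on the right by $Y$. We call the tangles $[\infty]$, $[n]$, $[n]C$ and $[n]\bar C$ *simple*.

**Lemma 2.1.** *Let $D$ and $D'$ be diagrams with $m$ numbered holes. Suppose that*
$$D(X_1,\dots,X_m)\sim D'(X_1,\dots,X_m)$$
*whenever each $X_i$ is $[0]$ or $[\infty]$. Then the same holds for all simple tangles $X_i$.*

*Proof.* We may treat the holes one after another, so let $m=1$. The tangles $[n]$ and $[n+1]$ differ by a change of a crossing whose smoothing is $[\infty]$. Hence the assertion for $[n]$ follows from Definition 1.1 by induction in both directions. Changing a crossing of the clasp in $[n]C$ or $[n]\bar C$ gives $[\infty]$, and smoothing it gives $[n]$. This settles the remaining cases. ∎

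Orient the Hopf link so that its signature is $1$. Let $L^h$ denote the connected sum of $L$ with this Hopf link, taken along any component of $L$. In other words, we add a small meridian circle to that component.

**Lemma 2.2.** *If $L\sim L'$, then $L\sqcup M\sim L'\sqcup M$ for every link $M$, and $L^h\sim L'^h$.*

*Proof.* The condition $L\sqcup M\sim L'\sqcup M$ defines an equivalence relation with the property of Definition 1.1, so this relation contains $\sim$. Changing a crossing of the meridian circle turns $L^h$ into the split union of $L$ with a trivial knot, and smoothing it gives $L$. This proves the second assertion. ∎

All bands will be compatible with orientations. We write $Y+b$ for the result of surgery on a link $Y$ along a band $b$. Given disjoint bands $b,b'$ on $Y$, let $N(x,y)$ be the link $Y+b+b'$ with $x$ extra full twists in $b$ and $y$ extra full twists in $b'$. We fix the sense of twisting so that a full twist raises by one the self-linking of a curve which runs once along the band on a Seifert surface.

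**Lemma 2.3.** *If $Y+b\sim Y+b'$, then $N(x,y)\sim N(y,x)$ for all $x,y\in\mathbb Z$.*

*Proof.* Make a hole across each band. This gives a diagram $D$ with $D([x],[y])=N(x,y)$, and filling a hole with $[\infty]$ removes the corresponding band. Put $D'(X_1,X_2)=D(X_2,X_1)$. The hypothesis of Lemma 2.1 is trivial for equal fillings, and for unequal fillings it reads $Y+b\sim Y+b'$. ∎

**Colorings and Bands**

Let $K$ be either $\Lambda$, or $\mathbb C$ with $t=\omega$. For $c\in K$ let $\langle c\rangle$ be the affine map $s\mapsto ts+(1-t)c$. A *coloring* of a link is a homomorphism from its group to the affine group of $K$ which sends every positive meridian to some $\langle c\rangle$. We call $c$ the color of that meridian. These are the usual Alexander colorings of the arcs of a diagram, and they form a $K$-module. For a trivial link this module is free, and the colors $c_1,\dots,c_n$ of the standard meridians are coordinates on it.

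We shall use two elementary facts. First, for $e=\pm1$,
$$\langle a\rangle^{e}\langle b\rangle^{-e}\ \text{ is the translation by }\ (1-t^{e})(a-b).\tag{2.4}$$
Second, conjugating $\langle c\rangle$ by an affine map $f$ gives $\langle f(c)\rangle$.

Let $b$ be a band on $Y$. Join the base point to the band and continue along the band to its two ends. This determines two positive meridians $\mu,\mu'$ of $Y$. The *form of the band* is the linear form on colorings of $Y$ given by
$$k_b=(\text{color of }\mu)-(\text{color of }\mu').$$
It is well defined up to a factor $\pm t^j$, and it vanishes on constant colorings.

A coloring of $Y$ with $k_b=0$ induces a coloring of $Y+b$ which has the same values on loops missing $Y\cup b$. Indeed, we may give the two edges of the band equal colors along its whole length. The edges are oppositely oriented, so an arc passing under both of them keeps its color.

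**The Signature of $N(x,y)$**

**Proposition 2.5.** *Suppose that on the complex colorings of $Y$ at $t=\omega$ we have $k_{b'}\ne0$ and $k_b=\kappa k_{b'}$, where $\kappa\in\mathbb C$. Then there is a real number $c$ such that for all $x,y$*
$$\sigma_\omega(N(x,y))=\sigma_\omega(Y)+\operatorname{sgn}\,(c+x+|\kappa|^2y).$$

*Proof.* Choose a connected Seifert surface $F$ of $Y$ which meets the bands only at their ends. To obtain one, apply Seifert's algorithm to a diagram of $N(0,0)$ in which the two edges of each band cross, delete the two corresponding half-twisted bands, and add tubes if necessary. Then $F\cup b\cup b'$ is a Seifert surface of $N(x,y)$. Its first homology is $H_1(F)\oplus\mathbb Z\gamma\oplus\mathbb Z\gamma'$, where $\gamma\subset F\cup b$ and $\gamma'\subset F\cup b'$ run once over the respective bands.

Put
$$S(a,u)=t\operatorname{lk}(a^+,u)-\operatorname{lk}(a^-,u),$$
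extended bilinearly. The hermitian form 1.2 is $H(a,u)=(t^{-1}-1)S(\bar a,u)$. Let $R$ be the radical of the restriction of $H$ to $H_1(F;\mathbb C)$.

We first express $k_b$ through $S$. The group of $Y$ is generated by $\pi_1(S^3-F)$ and the meridian $\mu$ at one end of $b$, subject to the relations $\mu a^+=a^-\mu$ for loops $a$ on $F$. (This fixes the names of the two sides of $F$. The other choice transposes $V$ and has no effect on signatures.)

After adding a constant, a given coloring sends $\mu$ to $\langle0\rangle$. It sends the loops $\ell$ of $S^3-F$ to translations. By Alexander duality these are the translations by $(1-t)\operatorname{lk}(\ell,u)$ for a unique $u\in H_1(F;\mathbb C)$. The relations say exactly that $S(a,u)=0$ for all $a\in H_1(F)$. So colorings modulo constants are identified with $R$.

The meridian $\mu'$ at the other end of $b$ satisfies $\mu\gamma^+=\gamma^-\mu'$, as one sees by sliding $\mu$ along the arc $\gamma\cap F$. Its color is therefore $S(\gamma,u)$. The same argument applies to $b'$. Hence, up to factors $\pm t^j$,
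$$k_b(u)=S(\gamma,u),\qquad k_{b'}(u)=S(\gamma',u)\qquad(u\in R).\tag{2.6}$$

Absorb these factors in $\kappa$, which does not change $|\kappa|$. By 2.6 the vector $\gamma-\bar\kappa\gamma'$ is orthogonal to $R$. So there is $a\in H_1(F;\mathbb C)$ such that
$$w=\gamma-\bar\kappa\gamma'-a\quad\text{is orthogonal to } H_1(F;\mathbb C).\tag{2.7}$$
Twisting the bands changes only the entries $H(\gamma,\gamma)$ and $H(\gamma',\gamma')$, by $rx$ and $ry$ respectively. Thus $w$ can be chosen independently of $x,y$, and
$$H(w,w)=r\,(c+x+|\kappa|^2y)\tag{2.8}$$
for a real constant $c$. Here $r=|1-\omega|^2>0$.

Since $k_{b'}\neq0$, some $u_0\in R$ has $H(\gamma',u_0)\ne0$. Adding a multiple of $u_0$ to $w$ makes it orthogonal to $\gamma'$ as well, and does not change $H(w,w)$. The whole form is then the orthogonal sum of the rank one form 2.8 and the form on $H_1(F;\mathbb C)\oplus\mathbb C\gamma'$. The latter is the sum of the nonsingular part of the form of $F$, a hyperbolic plane and a zero form. Its signature is $\sigma_\omega(Y)$. ∎

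**Two Equivalent Ribbon Links**

From now on
$$g=3r,\qquad \lambda=1+g+g^2.$$
A linear form on a free $\Lambda$-module is *unimodular* if its coefficients generate the unit ideal.

**Proposition 2.9.** *There are bands $b$ and $b'$ on the trivial link $U$ of three components such that $U+b\sim U+b'$ and*
$$k_b=(g-1)\,\lambda\,v,\qquad k_{b'}=(g-1)\,v',$$
*where $v$ and $v'$ are unimodular.*

*Proof.* Let $\rho$ be the rotation through $2\pi/3$ about a vertical axis. Put the base point high on the axis, and read indices modulo $3$.

Draw two oppositely oriented concentric circles in the horizontal plane. Make three holes $B_i=\rho^iB_0$, each cutting both circles, with the ends NW and NE on the outer circle. The NE end of $B_{i-1}$ is joined to the NW end of $B_i$ by an outer arc, whose Wirtinger meridian we call $\mu_i$. Away from this diagram draw three small circles $O_i=\rho^iO_0$. They bound disjoint discs $E_i$ and have Wirtinger meridians $\nu_i$.

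Consider the words
$$w_i=(\nu_{i+1}\mu_i^{-1})^3\,\mu_i^{-1}\,(\nu_{i+1}\mu_i^{-1})^{-3}\,\mu_i .$$
Join the outer arc of $\mu_0$ to $O_0$ by a band $\beta_0$ which avoids the holes and whose end meridians are $w_0\mu_0w_0^{-1}$ and $\nu_0$. Since $w_0$ involves only $\mu_0$ and $\nu_1$, we may arrange that the only one of the three discs through which $\beta_0$ passes is $E_1$. By general position the bands $\beta_i=\rho^i\beta_0$ are disjoint. Surgery along all three gives a $\rho$-invariant diagram $D$ with three holes.

A triple with entries in $\{[0],[\infty]\}$ becomes a cyclic permutation of itself when it is reversed. So Lemma 2.1 gives
$$D(X_0,X_1,X_2)\sim D(X_2,X_1,X_0)\quad\text{for all simple }X_i.\tag{2.10}$$

Let $T$ be one of $[3]$, $[-3]$, and let $\bar T$ be the other. The choice of $T$, and the handedness of $C$, will be fixed below. Put
$$A=D(T,\ \bar T\bar C,\ C),\qquad A'=D(C,\ \bar T\bar C,\ T).$$
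Then $A\sim A'$ by 2.10.

*Deleting $\beta_0$ from $A$ or $A'$ leaves a trivial link.* Once $\beta_0$ is gone, nothing passes through $E_1$, so the finger $\beta_1\cup E_1$ can be retracted. This frees $E_2$, and $\beta_2\cup E_2$ can be retracted. This in turn frees $E_0$. What remains is the split circle $O_0$ together with the cyclic closure of $T\bar T\bar CC$ or of $C\bar T\bar CT$. In the first case $T$ cancels $\bar T$ directly. In the second it does so after the clasp $\bar C$ is rotated through three full turns. The closure of $C\bar C$ is the pretzel link $(2,-2)$, which is the trivial link of two components.

Thus $A=U+b$ and $A'=U+b'$, where $b$ and $b'$ are the bands $\beta_0$. It remains to compute their forms.

*Colors at a hole.* Let $m_1,\dots,m_4$ be the Wirtinger meridians at NW, NE, SE, SW, with colors $p_1,\dots,p_4$. For a fixed sign $e$, the boundary of the hole reads $m_1^em_2^{-e}m_3^em_4^{-e}$. The loop around the two upper ends is therefore $m_1^em_2^{-e}$, and the loop around the two left ends is $m_4^{-e}m_1^e$.

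A full twist of two strands conjugates both meridians by the loop around them or by its inverse, according to the handedness. By 2.4, the colors extend over $[n]$ if
$$p_2-p_1=p_3-p_4=\pm n(1-t^{-e})(p_4-p_1),$$
and they extend over a clasp if
$$p_4-p_1=p_3-p_2=\pm(1-t^{e})(p_2-p_1).$$
Take $\psi\in\Lambda$, and let the color of each inner arc exceed that of the adjacent outer arc by $(1-t^e)\psi$. We may then choose $C$ and $T$ so that the outer color increases by
$$\psi,\quad-\psi,\quad g\psi,\quad-g\psi\qquad\text{across}\qquad C,\quad\bar C,\quad T,\quad\bar T$$
respectively.

Let $y_i$ be the color of $\mu_i$, and put $d_i=y_{i+1}-y_i$. For both fillings the increments add up to zero, so any $y_0$ and $\psi$ give a coloring. We have
$$(d_0,d_2)=(g\psi,\psi)\ \text{ for }A,\qquad (d_0,d_2)=(\psi,g\psi)\ \text{ for }A'.\tag{2.11}$$

*Colors along the bands.* Give $O_i$ the color $x_i$. By 2.4, $w_i$ acts as the translation by
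$$3(1-t)(1-t^{-1})(x_{i+1}-y_i)=g(x_{i+1}-y_i).$$
Hence
$$k_{\beta_i}=gx_{i+1}+(1-g)y_i-x_i .$$
The equations $k_{\beta_1}=k_{\beta_2}=0$ determine $x_1$ and $x_2$. So each triple $(x_0,y_0,\psi)\in\Lambda^3$ gives a coloring of the trivial link $U$ obtained by surgery along $\beta_1$ and $\beta_2$. The triple can be read off linearly from the colors of meridians of $U$. Thus this map from $\Lambda^3$ to the module of colorings of $U$ has a left inverse. Both modules are free of rank three, so the map is an isomorphism.

Put $\xi=x_0-y_0$. Eliminating $x_1$ and $x_2$ we find
$$k_{\beta_0}=(g^3-1)x_0+(1-g)(y_0+gy_1+g^2y_2)=(g-1)\,(\lambda\xi-gd_0+g^2d_2).$$
By 2.11,
$$k_b=(g-1)\,\lambda\,\xi,\qquad k_{b'}=(g-1)\big(\lambda\xi+(g^3-g)\psi\big).$$
The form $v=\xi$ is unimodular. The ideal $(\lambda,\,g^3-g)$ contains $g^3-1$, hence $g-1$, hence $\lambda-(g-1)(g+2)=3$. Since $g=3r$, it contains $1$. So $v'=\lambda\xi+(g^3-g)\psi$ is unimodular too. ∎

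**Moving the Bands**

A *motion* of a trivial link $U$ is an ambient isotopy which returns the oriented link $U$ to itself, possibly permuting its components. It carries a band $b$ to another band without changing the isotopy class of $U+b$. It acts on $k_b$ by a $\Lambda$-linear change of the coordinates $c_i$. We write $v(1)$ and $v(-1)$ for the specializations of a form $v$ at $t=\pm1$.

**Lemma 2.12.** *Let $v=\sum v_ic_i$ be a unimodular form on the colorings of the trivial link of $n$ components, with $\sum v_i=0$.*

(i) *If $n=3$, some motion changes $v$ so that $v(-1)=c_1-c_2$.*

(ii) *If $n=3$, some motion leaves $v(-1)$ unchanged and takes $v$ to a form which is not proportional to $v$ over $\mathbb Q(t)$.*

(iii) *If $n=4$, $v_4=0$, and $v(1)=c_i-c_j$ for some $i\ne j$, then some motion takes $v$ to $c_1-c_2$.*

The proof is elementary and is given in the Appendix.

**End of the Proof**

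Take the bands of Proposition 2.9, and move each of them separately by Lemma 2.12(i), so that $v(-1)=v'(-1)=c_1-c_2$. If $v$ and $v'$ are now proportional over $\mathbb Q(t)$, move $b'$ once more by (ii), so that they are not. At $t=-1$ we have $r=4$, $g=12$ and $\lambda=157$, so
$$k_b(-1)=11\cdot157\,(c_1-c_2),\qquad k_{b'}(-1)=11\,(c_1-c_2).\tag{2.13}$$
A band joining the components $U_i$ and $U_j$ has $k(1)=\pm(c_i-c_j)$, and $k(1)\equiv k(-1)\pmod 2$. Hence both bands join $U_1$ to $U_2$.

Add a small meridian circle $U_0$ to $U_1$, away from the bands. This gives the link $Y=U^h$, the split union of a Hopf link and two trivial knots, with $\sigma(Y)=1$. By Lemma 2.2, $Y+b\sim Y+b'$. The meridians of $U_0$ and $U_1$ commute, so they have equal colors in every coloring. Thus colorings of $Y$ still have the coordinates $c_1,c_2,c_3$, and the forms of the bands are unchanged.

Now move $b'$ by an isotopy which interchanges $U_0$ and $U_1$ and is supported in a ball around the Hopf link. This isotopy acts trivially on colorings. Make $b$ and $b'$ disjoint by general position. The band $b$ joins $U_1$ to $U_2$ and the band $b'$ joins $U_0$ to $U_2$, so every $N(x,y)$ has two components.

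By Lemma 2.3, $N(x,y)\sim N(y,x)$. By 2.13 and Proposition 2.5,
$$\sigma(N(x,y))=1+\operatorname{sgn}(c+x+157^2y).$$
For large $m$, the equivalent links $N(m,-m)$ and $N(-m,m)$ therefore have signatures $0$ and $2$.

Finally, let $\omega$ be transcendental. The radical $R$ has dimension two, and by 2.6 the forms $H(\gamma,\cdot)$ and $H(\gamma',\cdot)$ are independent on it. Consider a vector in the radical of the form of $N(x,y)$. Pairing it with $R$ shows that its coordinates along $\gamma$ and $\gamma'$ vanish, so it lies in $R$. Pairing it with $\gamma$ and $\gamma'$ then shows that it is zero. Hence $\Delta_{N(x,y)}\neq0$, and Theorem 1.3 is proved. ∎

## 3. Witt classes and signature functions

We now prove Theorem 1.4, beginning with the positive part.

*Proof of (a).* Let $K$ be either $\mathbb Q(t)$ with the involution $t\mapsto t^{-1}$, or $\mathbb C$ with $t=\omega$. If $H_L$ is nonsingular over $K$, its Witt class $W(L)$ is an invariant of $L$, because adding a tube to a Seifert surface adds a hyperbolic plane to the form.

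Write $L\approx L'$ if $\Delta_L=\Delta_{L'}$ and, in case the forms are nonsingular over $K$, also $W(L)=W(L')$. It is enough to show that $\approx$ has the property of Definition 1.1. Suppose that $L_0\approx L_0'$ and $L_-\approx L'_-$; the other implication is symmetric. Conway's skein relation gives $\Delta_{L_+}=\Delta_{L'_+}$, so we may assume that $H_{L_+}$ and $H_{L'_+}$ are nonsingular.

For suitable Seifert surfaces, the matrices $H_{L_\pm}$ arise from $H_{L_0}$ by adding one basis vector $\gamma$, and they differ only in the entry $H(\gamma,\gamma)$. There are two cases.

If $H_{L_0}$ is nonsingular, it splits off as an orthogonal summand. Comparing determinants gives
$$W(L_+)=W(L_0)+\big\langle (t^{1/2}-t^{-1/2})\,\Delta_{L_+}/\Delta_{L_0}\big\rangle ,$$
where the last term is a form of rank one. The right side is the same for both triples.

If $H_{L_0}$ is singular, take $u\neq0$ in its radical. Since $H_{L_+}$ is nonsingular, $H(\gamma,u)\ne0$. Replacing $\gamma$ by $\gamma+su$ changes $H(\gamma,\gamma)$ by an arbitrary self-conjugate element and changes no other entry. Hence $H_{L_+}$ is congruent to $H_{L_-}$, and likewise for the second triple. Thus
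$$W(L_+)=W(L_-)=W(L_-')=W(L_+').$$

This proves the assertions about Witt classes and signatures. For a knot, the Witt class over $\mathbb Q(t)$ determines the algebraic concordance class (see [K-L, §7]). ∎

For part (b) we need to know how the constant in Proposition 2.5 depends on $\omega$.

**Lemma 3.1.** *Let $Y$ be a trivial link, and suppose that $k_b=\kappa k_{b'}$ over $\Lambda$, with $\kappa\in\Lambda$. Then there is a polynomial $c(r)\in\mathbb Z[r]$ such that*
$$\sigma_\omega(N(x,y))=\operatorname{sgn}\big(c(r)+x+|\kappa(\omega)|^2y\big),\qquad r=|1-\omega|^2,$$
*for every $\omega$ at which $k_{b'}$ does not vanish.*

*Proof.* The matrix of $S$ on $H_1(F;\Lambda)$ presents the first homology of the infinite cyclic cover of the complement of $Y$. For a trivial link this module is free.

Absorb units in $\kappa$ as before. By 2.6, applied at a transcendental $\omega$, the linear form $S(\gamma-\kappa\gamma',\cdot)$ on $H_1(F;\Lambda)$ lies in the span of the rows of this matrix over $\mathbb Q(t)$. The cokernel has no torsion, so the form lies in their span over $\Lambda$. Thus the vector $w$ of 2.7 can be chosen with coefficients in $\Lambda$.

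For $x=y=0$, the element $H(w,w)\in\Lambda$ is symmetric and vanishes at $t=1$. It is therefore equal to $r\,c(r)$ for some $c(r)\in\mathbb Z[r]$. Now use this $w$ in the proof of Proposition 2.5. ∎

*Proof of (b).* Add a split trivial component to the link $U$ of Proposition 2.9, and call the result $Y$. By Lemma 2.2, $Y+b\sim Y+b'$.

At $t=1$ we have $g-1=-1$ and $\lambda=1$. So $v(1)$ and $v'(1)$ are nonzero forms of the shape $c_i-c_j$. By Lemma 2.12(iii) we can move the bands so that $v=v'=c_1-c_2$, and then make them disjoint. Both bands join the first two components, so $N(x,y)$ has four components.

Now $k_b=\lambda k_{b'}$, and $k_{b'}$ vanishes at $\omega$ only if $r=1/3$. Lemma 3.1 applies. Choose $M$ such that $|c(r)-c(0)|\le Mr$ for $0\le r\le4$, and choose integers $x,y$ with
$$x+y=-c(0),\qquad y>M/6,\qquad x<-M/6.$$
For $0<r\le 4$ we have $\lambda^2-1\ge6r$. Therefore
$$c(r)+x+\lambda^2y=c(r)-c(0)+(\lambda^2-1)y>0,$$
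$$c(r)+y+\lambda^2x=c(r)-c(0)+(\lambda^2-1)x<0.$$
The links $L=N(x,y)$ and $L'=N(y,x)$ have the required signatures, and they are Conway equivalent by Lemma 2.3. ∎

## 4. Final remarks and problems

**Remark 4.1.** The nullity of $V+V^T$ is not an invariant of Conway equivalence either. In the last construction choose $x\neq y$ with $c(4)+x+157^2y=0$. The decomposition in the proof of Proposition 2.5 shows that $N(x,y)$ has nullity $3$, while $N(y,x)$ has nullity $2$.

**Remark 4.2.** Several of our tools come from earlier work.

- Lemma 2.1 is the standard argument which shows that mutants are Conway equivalent [C], [L-M].
- The equivalence 2.10 is a case of the rotor construction of Anstee, Przytycki and Rolfsen [A-P-R]. It is known that rotors can change the homology of the double branched cover; see [D-I-P-Y, §1].
- Families of links with equal polynomials obtained by twisting two bands go back to Kanenobu [Ka].
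- The statement about signatures in Theorem 1.4(a) is known [P]. Kim and Livingston [K-L] computed the effect of a crossing change on the Witt class of a knot, and deduced that mutants are algebraically concordant. Our proof of (a) is in the same spirit.

The new step is to feed one equivalence into another. The rotor changes the divisibility of a band while preserving the signature. The exchange of twists then turns this change of divisibility into a change of signature.

Our results do not classify links up to Conway equivalence. It is strictly finer than equality of all the invariants given by Conway algebras [P-T-2], and we do not know how much finer. In particular, we leave the following questions open.

**Problem 4.3.**

(a) Is a knot which is Conway equivalent to the trivial knot necessarily trivial?

(b) Are two algebraically concordant knots with the same HOMFLYPT polynomial always Conway equivalent?

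(c) Are Birman's two closed 3-braids of [P-T-1, Problem 4.4(d)] Conway equivalent?

**Problem 4.4.** When $\Delta_L=0$, one can still take the Witt class of the nonsingular part of $H_L$. Which elements of the Witt group of $\mathbb Q(t)$ occur as the difference of these classes for two Conway equivalent links?

## 5. Appendix

This section contains the proof of Lemma 2.12.

Let $m_1,\dots,m_n$ be the standard meridians of the trivial link. Every permutation of the components is realized by a motion. Passing $U_i$ through $U_j$ and back to its place is a motion which sends $m_i$ to $m_jm_im_j^{-1}$ and fixes the other generators (see [G]). Composing such motions, we can conjugate $m_i$ by any word in the other generators.

Conjugation by $m_j$ substitutes $tc_i+(1-t)c_j$ for $c_i$. On the coefficients of $v$ this is the operation
$$v_i\mapsto tv_i,\qquad v_j\mapsto v_j+(1-t)v_i.\tag{5.1}$$

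Let $i,j,l$ be distinct, and let $f=\sum f_pt^p\in\Lambda$. By 2.4, the word $\prod_p m_l^{\,p}(m_jm_l^{-1})^{f_p}m_l^{-p}$ acts as the translation by $(1-t)f\,(c_j-c_l)$. Conjugating $m_i$ by this word gives the operation
$$v_j\mapsto v_j+(1-t)fv_i,\qquad v_l\mapsto v_l-(1-t)fv_i.\tag{5.2}$$

*Proof of (i).* At $t=-1$ the coefficients are coprime integers with sum zero, and 5.1 becomes $(v_i,v_j)\mapsto(-v_i,\,v_j+2v_i)$. Suppose that no coefficient is zero. Then two of them, say $v_i$ and $v_l$, have the same sign. The operation replaces $v_j=-(v_i+v_l)$ by $v_i-v_l$, so it lowers $|v_1|+|v_2|+|v_3|$. After finitely many steps one coefficient is zero, and the other two are then $1$ and $-1$. A permutation of the components finishes the proof.

*Proof of (ii).* Applied twice, 5.1 adds $(t^2-1)v_i\,(c_i-c_j)$ to $v$, and this vanishes at $t=-1$. Choose $i$ with $v_i\neq0$. For at least one of the two possible values of $j$, the form $c_i-c_j$ is not proportional to $v$. Use that value.

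*Proof of (iii).* After permuting the first three components we have $v(1)=c_1-c_2$. Since $v_2=-(v_1+v_3+v_4)$, we need only follow $v_1,v_3,v_4$. By 5.2 with $l=2$, we may add to any one of these a multiple of another by an element of $(1-t)\Lambda$. By 5.1 with $i=1$ and $j=2$, we may multiply $v_1$ by any power of $t$. We proceed in four steps.

1. Initially $v_4=0$, and $v_1,v_3$ generate $\Lambda$. So we can make $v_4=1-t$.
2. Since $v_1(1)=1$, the elements $v_1,v_4$ now generate $\Lambda$. Since $v_3$ is divisible by $1-t$, we can make $v_3=0$.
3. Multiply $v_1$ by a power of $t$ so that $v_1\equiv1\pmod{(1-t)^2}$. Then use $v_4$ to make $v_1=1$.
4. Use $v_1$ to make $v_4=0$.

Now $v=c_1-c_2$, which proves Lemma 2.12. ∎

## References

[A-P-R] R. P. Anstee, J. H. Przytycki, D. Rolfsen, *Knot polynomials and generalized mutation*, Topology Appl. 32 (1989), 237–249.

[C] J. H. Conway, *An enumeration of knots and links, and some of their algebraic properties*, in: Computational Problems in Abstract Algebra, Pergamon, 1970, 329–358.

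[D-I-P-Y] M. K. Dąbkowski, M. Ishiwata, J. H. Przytycki, A. Yasuhara, *Signature of rotors*, Fund. Math. 184 (2004), 79–97.

[G] D. L. Goldsmith, *The theory of motion groups*, Michigan Math. J. 28 (1981), 3–17.

[Ka] T. Kanenobu, *Infinitely many knots with the same polynomial invariant*, Proc. Amer. Math. Soc. 97 (1986), 158–162.

[K-L] S.-G. Kim, C. Livingston, *Knot mutation: 4-genus of knots and algebraic concordance*, Pacific J. Math. 220 (2005); arXiv:math/0310100.

[L-M] W. B. R. Lickorish, K. C. Millett, *A polynomial invariant of oriented links*, Topology 26 (1987), 107–141.

[P] J. H. Przytycki, *Conway skein equivalence*, Encyclopedia of Mathematics; see also *Survey on recent invariants on classical knot theory*, arXiv:0810.4191.

[P-T-1] J. H. Przytycki, P. Traczyk, *Invariants of links of Conway type*, Kobe J. Math. 4 (1987), 115–139; arXiv:1610.06679.

[P-T-2] J. H. Przytycki, P. Traczyk, *Conway algebras and skein equivalence of links*, Proc. Amer. Math. Soc. 100 (1987), 744–748.
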